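# Obligation Preserving Bisimilarity: A Coarsest Congruence and Minimal Models for Justness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enabling preserving bisimilarity respects liveness under justness, but it does not abstract from internal actions, and we show that deciding it is at least as hard as graph isomorphism. We introduce a coarser equivalence, obligation preserving bisimilarity, which does abstract from internal actions. For CCS with broadcasts and signals, its rooted form is the coarsest congruence under which just runs can be matched step by step. It is decidable in polynomial time. Moreover, every finite system has an equivalent with both the fewest states and the fewest justness obligations, and such an equivalent can be computed in polynomial time.

## 1 Introduction

Compositional verification replaces each component of a system by a small equivalent one before the components are put together. Branching bisimilarity [16] suits this method well. It hides internal steps, is preserved by parallel composition, and admits efficient minimisation.

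Liveness properties need an assumption about which runs are complete. *Justness* [10, 13] is a mild assumption of this kind: an enabled transition that the environment does not block cannot be left undisturbed forever. Classical bisimilarities do not respect it.

**Example 1.** Let $X\overset{\rm def}=a.X+c.Y$ and $Y\overset{\rm def}=a.Y$. The processes $X$ and $Y|c$ have isomorphic transition systems. In $X$ every $a$ interferes with $c$, so the run $a^\omega$ is just. In $Y|c$ nothing interferes with $c$, so $c$ must occur unless it is blocked. ⌟

Van Glabbeek, Höfner and Wang [14] separate these processes by *enabling preserving bisimilarity* (ep-bisimilarity). They prove that it preserves justness and is a congruence. It maintains a correspondence between all enabled transitions of two systems at all times, which is more than liveness requires.

**Example 2.** Ep-bisimilarity separates $a|c$ from $a.c+c.a$, and $a.\tau.c$ from $a.c$. Both differences disappear after finitely many steps, whereas justness concerns what is postponed forever. ⌟

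Abstraction from internal actions is left open in [14], and the search for justness-respecting equivalences is part of the research agenda of [11]. We give an equivalence, *obligation preserving bisimilarity* (op-bisimilarity), that supports the whole compositional method under justness.

1. Its rooted form is the **coarsest congruence**, for the process algebra of [14], under which just runs can be matched step by step (Theorems 20 and 21). Step-by-step matching captures exactly the properties of just run trees (Theorem 17).
2. It is **decidable in polynomial time**, although it accounts for all of the exponentially many sets of actions that an environment might block (Theorem 15).
3. Every finite system has a **minimal equivalent, computable in polynomial time** (Theorem 22). The construction yields a canonical complete invariant (Corollary 31).

The last two results also apply to weak fairness. Section 7 examines the natural alternatives on either side. Ep-bisimilarity is at least as hard as graph isomorphism, and matching runs with knowledge of their future is PSPACE-hard.

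## 2 Labelled Transition Systems with Obligations

A *labelled transition system* (LTS) has states and transitions. Each transition $v$ has a source, a target and a label $\ell(v)$, and different transitions may agree on all three. The label $\tau$ is internal. A *path* is a finite or infinite sequence of consecutive transitions from a given state, possibly of length zero. A *$\tau$-path* is a finite path with internal labels only. Fix a set $K$ of *kinds*, with $\tau\in K$.

**Definition 3 (Obligation System).** An *obligation system* is an LTS together with

- pairwise disjoint countable sets $\mathit{Ob}(p)$ of *obligations*, one for each state $p$,
- a kind $\kappa(o)\in K$ for each obligation $o$, and
- for each transition $v$ from $p$ to $p'$ and each $o\in \mathit{Ob}(p)$, a *residual* $o/v$. This is either an element of $\mathit{Ob}(p')$ of kind $\kappa(o)$, or the symbol $\checkmark$.

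The system is *finite* if it has finitely many states, transitions and obligations.

We put $\checkmark/v=\checkmark$ and extend residuals to finite paths. If $o/\sigma=\checkmark$, then $\sigma$ *discharges* $o$.

**Definition 4 (Justness).** An obligation at some position of a path $\pi$ *persists* if no finite segment of $\pi$ starting there discharges it. Let $U(\pi)$ be the set of kinds of the persisting obligations. A *blocking set* is a set $B\subseteq K\setminus\{\tau\}$. The path $\pi$ is *$B$-just* if $U(\pi)\subseteq B$.

Deleting a finite prefix of $\pi$ does not change $U(\pi)$. We use this without further mention.

**Example 5.** In [14] an LTS carries a *successor relation*: $t\leadsto_v t'$ says that $t$ survives $v$ as $t'$. A transition is *affected* by a finite path if it has no chain of successors along that path.

Call a set $O$ of transitions, countably many per state, *coherent* if two conditions hold for each $t\in O$. Its successors lie in $O$ and have label $\ell(t)$, and any two of its successors after the same transition are affected by the same paths.

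Take the members of $O$ as obligations. Let $t/v$ be any successor of $t$ after $v$, or $\checkmark$ if there is none. By induction, a path discharges $t$ iff it affects $t$. If $O$ is the set $\mathit{Tr}^\bullet$ of transitions that affect themselves, and $\kappa=\ell$, then Definition 4 is the justness of [14]. Section 5 explains why the process algebra of [14] is covered.

Weak fairness for countably many tasks is another instance. Each task enabled in a state is an obligation there, discharged when the task occurs or becomes disabled. ⌟

The next lemma is the familiar queueing argument behind the feasibility of justness [10, 13].

**Lemma 6 (Scheduling).** Let $N\subseteq K$. Suppose a path $\pi$ is built in stages $0,1,2,\dots$. At the start of each stage we name an obligation of the current state with kind in $N$, if there is one. The names can be chosen, using only the past, so that the following holds. If every stage is finite and discharges the obligation named for it, then $U(\pi)\cap N=\emptyset$.

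*Proof.* Consider the pairs $(i,o)$, where $o$ has kind in $N$ and belongs to the state in which stage $i$ starts. Number them injectively, using a pairing function and fixed enumerations of the sets $\mathit{Ob}(p)$. Always name the residual of the least pair that has appeared and is not yet discharged. A pair $(i,o)$ with number $n$ is then discharged by the end of stage $i+n$. A persisting obligation with kind in $N$ would have a persisting residual among these pairs. ∎

## 3 Obligation Preserving Bisimulation Equivalence

A *move* of a state $p$ is a transition from $p$ or the *idle move*. The latter has label $\tau$, leads from $p$ to $p$, leaves all obligations unchanged, and adds nothing to a path.

**Definition 7 (Answer).** Let $R$ be a relation on states, let $p\mathrel Rq$, and let $v$ be a move from $p$ to $p'$. An *$R$-answer* to $v$ at $q$ is a path $\sigma_1w\sigma_2$ from $q$ such that

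1. $w$ is a move with $\ell(w)=\ell(v)$,
2. $\sigma_1$ is a $\tau$-path with $p\mathrel Rr$ for all its states $r$, and
3. $\sigma_2$ is a $\tau$-path with $p'\mathrel Rr$ for all its states $r$.

The relation $R$ is a *simulation* if such an answer always exists.

A *play* from $(p,q)$ has infinitely many rounds. In each round a *challenger* extends a path from $p$ by one move, and a *defender* extends a path from $q$ by an $R$-answer to that move. We always write $\pi$ for the challenger's path and $\rho$ for the defender's. Either can be finite, because of idling. An *$R$-strategy* supplies every answer as a function of the moves made so far.

**Definition 8 (Op-bisimilarity).** Let $\mathfrak B$ be a family of blocking sets. A simulation $R$ is a *$\mathfrak B$-simulation* if, for all $p\mathrel Rq$ and $B\in\mathfrak B$, some $R$-strategy from $(p,q)$ ensures that $\rho$ is $B$-just whenever $\pi$ is. Let $\approx_{\mathfrak B}$ be the union of all symmetric $\mathfrak B$-simulations.

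When $\mathfrak B$ contains all blocking sets, we speak of *op-simulations* and *op-bisimilarity*, and write $\approx$.

The strategy may depend on $B$, but the relation may not.

**Proposition 9.** $\approx_{\mathfrak B}$ is an equivalence relation and a $\mathfrak B$-simulation.

*Proof.* The identity is a $\mathfrak B$-simulation, and so is every union of $\mathfrak B$-simulations. It remains to show closure under composition.

Let $p\mathrel{R_1}q\mathrel{R_2}r$, and take strategies for both pairs and the same $B$. Given a move, obtain an answer $\sigma_1w\sigma_2$ from the first strategy. Feed its moves, including $w$, to the second. The resulting answers concatenate to an $(R_1;R_2)$-answer, whose distinguished move is the one that answers $w$. Justness passes from the first path to the second, and from there to the third. ∎

An ep-bisimulation [14] is a set of triples $(p,q,E)$. Here $E$ is a label-preserving relation between the transitions of $p$ and those of $q$, total in both directions. For $v\mathrel Ew$ there must be a triple $(\mathit{target}(v),\mathit{target}(w),E')$ with the following property. Whenever $t\mathrel Eu$, each successor of $t$ after $v$ is $E'$-related to a successor of $u$ after $w$, and conversely.

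**Proposition 10.** In Example 5, let $O$ be $\mathit{Tr}^\bullet$ or be determined by labels, and let kinds be determined by labels. Then ep-bisimilar states are op-bisimilar.

*Proof.* The defender maintains a triple $(p,q,E)$ and answers idling by idling. She answers a transition $v$ by some $w$ with $v\mathrel Ew$, and passes to the triple just described. By induction, related transitions are affected by corresponding segments of $\pi$ and $\rho$ alike [14, Section 3]. Every obligation on $\rho$ is related to one of the same kind on $\pi$. Hence $U(\rho)\subseteq U(\pi)$. ∎

### 3.1 One Obligation at a Time

We now eliminate blocking sets and infinite plays from the definition. It suffices to follow a single obligation of the defender, together with a single obligation of the challenger that excuses it.

**Definition 11 (Debt).** A *debt* of $R$ is a pair $(p,u)$ with $u\in \mathit{Ob}(q)$ and $p\mathrel Rq$. An $R$-strategy from $(p,q)$ *settles* it if $U(\pi)\cap\{\kappa(u),\tau\}\ne\emptyset$ in every play in which $u$ persists.

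Let $W$ be a set of debts and $(p,u)\in W$. An answer $\sigma$ to a move $v$ *leaves* $W$ if $(\mathit{target}(v),u/\sigma)\notin W$. This includes the case $u/\sigma=\checkmark$.

**Definition 12 (Trap).** Consider the triples $(p,t,u)$ such that $(p,u)\in W$ and either $t=\checkmark$, or $t\in \mathit{Ob}(p)$ and $\kappa(t)\in\{\kappa(u),\tau\}$. Let $\mathit{Cov}(W)$ be the largest set of such triples with the following property. For each member $(p,t,u)$, every move $v$ of $p$ has an $R$-answer $\sigma$ at the state of $u$ such that

- $\sigma$ leaves $W$, or
- $t/v\neq\checkmark$ and $(\mathit{target}(v),t/v,u/\sigma)\in \mathit{Cov}(W)$.

A *trap* is a nonempty set $W$ of debts with $\mathit{Cov}(W)=\emptyset$.

**Lemma 13.** If $(p,u)$ lies in a trap of $R$, the challenger can ensure, against all $R$-answers, that $u$ persists and $U(\pi)\cap\{\kappa(u),\tau\}=\emptyset$.

*Proof.* Let $W$ be the trap. Compute $\mathit{Cov}(W)$ by deleting violating triples, transfinitely if necessary. Every triple $(p,t,u)$ is deleted at some point, on account of a move $v$. No answer to $v$ leaves $W$. Moreover, either $t/v=\checkmark$, or every answer leads to a triple that was deleted earlier.

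Thus the challenger can discharge any eligible $t$ in finitely many rounds while the debt stays in $W$. He does so in stages according to Lemma 6, with $N=\{\kappa(u),\tau\}$. When there is nothing to name, he plays one round with $t=\checkmark$. ∎

**Theorem 14.** For a simulation $R$ the following are equivalent.

1. $R$ is an op-simulation.
2. Every debt of $R$ is settled by some strategy.
3. $R$ has no trap.

*Proof.* (1)⇒(2). For the debt $(p,u)$, use the strategy for $B=K\setminus\{\kappa(u),\tau\}$.

(2)⇒(1). Given $B$, the defender applies Lemma 6 to $\rho$, with $N=K\setminus B$. When $u$ is named, she follows a strategy settling the current debt for $u$, up to the round in which $u$ is discharged. When nothing is named, she gives one arbitrary answer. If all stages end, $\rho$ is $B$-just. Otherwise some named $u$ persists. Then $U(\pi)$ contains $\kappa(u)$ or $\tau$, so $\pi$ is not $B$-just.

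(2)⇒(3). This follows from Lemma 13.

(3)⇒(2). Let $W$ consist of the debts that cannot be settled, and suppose $W\ne\emptyset$. Then $\mathit{Cov}(W)$ contains a triple $(p,t,u)$. The defender gives the answers provided by Definition 12 until one of them leaves $W$. At that point $u$ is discharged, or she can switch to a strategy settling the remaining debt. If no answer leaves $W$, then $t$ is an obligation that persists. Hence $(p,u)$ is settled, a contradiction. ∎

**Theorem 15.** On finite obligation systems, $\approx$ is computable in polynomial time.

*Proof.* Given $R$, $v$ and $u$, the possible values of $u/\sigma$ for $R$-answers $\sigma$ are found by graph search. A search node records a state, the current residual, and whether the distinguished move has occurred. Existence of answers is checked in the same way. So $\mathit{Cov}(W)$ is computable in polynomial time.

If $W'\subseteq W$, the triples of $\mathit{Cov}(W)$ whose debts lie in $W'$ satisfy the closure condition for $W'$. Hence no debt occurring in $\mathit{Cov}(W)$ belongs to a trap contained in $W$. Start with all debts, and repeatedly delete those occurring in $\mathit{Cov}(W)$. This ends with a trap if one exists, and with $\emptyset$ otherwise.

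Now start with the universal relation $R$. Delete $(p,q)$ and $(q,p)$ whenever some move of $p$ has no $R$-answer at $q$, or some $(p,u)$ with $u\in \mathit{Ob}(q)$ lies in a trap. As long as ${\approx}\subseteq R$, every $\approx$-answer is an $R$-answer. So by Lemma 13 no pair of $\approx$ is ever deleted. After at most quadratically many deletions, $R$ is a symmetric simulation without traps. By Theorem 14 it equals $\approx$. ∎

## 4 The Properties That Are Preserved

Op-bisimilar states have the same visible traces of $B$-just paths, for every $B$. Under justness they therefore agree on all linear-time properties of visible traces. To describe exactly what is preserved, we adapt the fair computation trees of [17].

**Definition 16 (Just Tree Logic).** Formulas are built inductively by negation, arbitrary conjunction, and $\mathsf E_B\mathcal T$. Here $B$ is a blocking set, and $\mathcal T$ is a rooted tree with formulas on its nodes and labels on its edges.

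A state $p$ satisfies $\mathsf E_B\mathcal T$ if states can be assigned to the nodes, and paths to the edges, as follows.

1. The root receives $p$.
2. An $a$-edge from $n$ to $n'$ receives a path $\sigma_1w\sigma_2$ between their states. Here $w$ is an $a$-move, and $\sigma_1$ and $\sigma_2$ are $\tau$-paths whose states satisfy the formulas of $n$ and $n'$, respectively.
3. Along every infinite branch, these paths concatenate to a $B$-just path.

For instance, "every $B$-just run performs $c$" is the conjunction of the formulas $\neg\mathsf E_B\mathcal T$, over all infinite chains $\mathcal T$ with true formulas and no $c$-edge.

**Theorem 17.** Two states are op-bisimilar iff they satisfy the same formulas.

*Proof.* For "only if" we use induction on formulas. Let $p\approx q$, and take an assignment showing that $p$ satisfies $\mathsf E_B\mathcal T$. Feed the moves along each branch to a $\approx$-strategy for $B$. Since answers depend only on the past, this defines one assignment for the whole tree. By the induction hypothesis it shows that $q$ satisfies $\mathsf E_B\mathcal T$.

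For "if", let $\equiv$ be logical equivalence. By negation and conjunction, the class of each state $p$ is defined by a formula $\chi_p$. Trees with one edge show that $\equiv$ is a simulation. Suppose a debt $(p,u)$, with $u\in \mathit{Ob}(q)$, lies in a trap. Let the challenger play as in Lemma 13, and put $B=K\setminus\{\kappa(u),\tau\}$.

Let $\mathcal T$ have a root with formula $\chi_p$. Its other nodes are the initial segments $v_1\sigma_1\cdots\sigma_{n-1}v_n$ of such plays, ordered by extension. Such a node carries $\chi_{\mathit{target}(v_n)}$, and its incoming edge carries $\ell(v_n)$. Assigning $v_n$ to that edge shows that $p$ satisfies $\mathsf E_B\mathcal T$.

Hence there is also an assignment for $q$. The path it gives to the edge into $v_1$ is a $\equiv$-answer $\sigma_1$ to $v_1$. Proceed to the child $v_1\sigma_1v_2$, and repeat. This selects a branch along whose assigned path $u$ persists. That path is not $B$-just, a contradiction. So $\equiv$ has no trap, and Theorem 14 applies. ∎

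## 5 Op-bisimilarity in Process Algebra

### 5.1 The Obligations of ABCdE

ABCdE [14] extends CCS with broadcasts and signals. Its processes are $\mathbf 0$, $\alpha.P$, $P+Q$, $P|Q$, $P\backslash L$, $P[f]$, the signalling process $P\hat{\ }s$, and identifiers with guarded defining equations.

The labels are $\tau$, handshakes $c,\bar c$, signal reads $s$, emissions $\bar s$, broadcasts $b!$, receipts $b?$ and discards $b{:}$. We call emissions and discards *passive*. All other labels are *actions*.

We use the operational and successor rules of [14, Section 5]. They extend those of CCS as follows.

- In $P|Q$, reads and emissions behave like complementary handshakes. Broadcast labels require both sides to take part: $b!$ combines with $b?$ or $b{:}$ into $b!$, two discards give a discard, and $b?$ combines with $b?$ or $b{:}$ into $b?$.
- A sum emits what either summand emits, and discards what both discard.
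- $\mathbf 0$ discards every broadcast, and $\alpha.P$ discards $b$ unless $\alpha=b?$.
- $P\hat{\ }s$ has the action transitions of $P$, with the same targets. Its passive labels are $\bar s$ and those of $P$.

We take relabellings to be bijective on broadcast names. This secures the standing property of [14] that every process can receive or discard each broadcast. We use three facts from [14, Section 5.3 and Appendix B].

- **(F1)** Passive transitions are loops. After one, each transition is its own only successor.
- **(F2)** A transition labelled $b?$ or $b{:}$ is never affected, and its successors are labelled $b?$ or $b{:}$.
- **(F3)** The remaining transitions form a coherent set.

In the terms of that appendix, (F3) holds because being affected depends only on a transition's necessary synchrons, and these determine the necessary synchrons of its successors.

The transitions in (F3), finitely many per process, are our obligations. The kind of an obligation is its label, except that $b!$ has kind $\tau$, since broadcasts cannot be blocked. So $K$ consists of $\tau$, the handshakes, the reads and the emissions. Emissions impose no requirement in [14], and that notion of justness is recovered by including them in $B$. We record them because a persisting emission and a persisting read together form a persisting $\tau$-transition.

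Each obligation of $P|Q$ has one or two *parts*: an obligation of $P$, an obligation of $Q$, or one of each with complementary kinds. The only part of a broadcast is its sending side. Every such choice of parts occurs.

**Lemma 18.** Let $\pi$ be a path of $P|Q$ with projections $\pi_1,\pi_2$. An obligation persists along $\pi$ iff its parts persist along the projections. Consequently
$$U(\pi)=U(\pi_1)\cup U(\pi_2)\cup\{\tau\mid \exists c.\ c\in U(\pi_1)\wedge \bar c\in U(\pi_2)\}.\tag{1}$$

*Proof.* The successor rules for $|$ act on each side separately. A side that does not move keeps its subderivation. A side that moves replaces its subderivation, if it has one, by a successor. By (F1), the rule for passive transitions agrees with this description.

By (F2), the receiving or discarding side of a broadcast always has a suitable successor. Hence an obligation survives a transition iff its parts do, and the parts of its residual are successors of its parts. The first claim follows by induction and (F3). For (1), replace two complementary persisting obligations by their residuals at a common position. ∎

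### 5.2 Congruence and Full Abstraction

As usual, choice requires a root condition.

**Definition 19 (Rooted Op-bisimilarity).** $P\simeq Q$ if $P$ and $Q$ enable the same passive labels, and every action transition $P\xrightarrow{\alpha}P'$ is matched by some $Q\xrightarrow{\alpha}Q'$ with $P'\approx Q'$, and vice versa.

By Proposition 10, ep-bisimilarity implies $\simeq$. The pairs in Example 2 show that the converse fails.

**Theorem 20.** The relation $\simeq$ is contained in $\approx$ and is a congruence for all operators of ABCdE. The relation $\approx$ is a congruence for prefixing, parallel composition, restriction and relabelling.

The converse needs only a few blocking sets. Let $B_0=K\setminus\{\tau\}$, and let $\mathfrak B_0$ consist of $B_0$ and the sets $B_0\setminus\{s\}$ for signal reads $s$. Without signals, $\mathfrak B_0$ has just one element.

We make the customary assumption that contexts may use new identifiers and two handshake names that the compared processes never perform, in either polarity.

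**Theorem 21.** Let $\mathfrak B\supseteq\mathfrak B_0$. Then $P\simeq Q$ iff $C[P]\approx_{\mathfrak B}C[Q]$ for all contexts $C$ built from the operators of ABCdE. Thus $\simeq$ is the coarsest congruence contained in $\approx_{\mathfrak B}$.

Both theorems are proved in Appendix A.

Lemma 18 also describes a parallel composition of arbitrary obligation systems. Its obligations are those of the components together with their complementary pairs, with componentwise residuals. The congruence proof applies unchanged, so the systems constructed next can serve as components.

## 6 Minimal Models

In this section a *system* is an obligation system with an initial state from which all states are reachable. Two systems are *equivalent* if their initial states are op-bisimilar in the disjoint union.

**Theorem 22.** From a finite system $A$ one can compute, in polynomial time, an equivalent system $M$ such that every system equivalent to $A$ has at least as many states as $M$ and at least as many obligations as $M$.

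We separate the obligations from the states, reduce them on their own, and then reassemble a system.

### 6.1 Arenas

Every $\approx$-class of a disjoint union of equivalent systems meets each of them. This follows by answering the moves of a path from the initial state.

A *letter* is a triple $e=(C,a,C')$ such that some $a$-move leads from the class $C$ to the class $C'$. Idle moves count. An *$e$-path* consists of a $\tau$-path inside $C$, an $a$-move, and a $\tau$-path inside $C'$.

The $\approx$-answers to a move with letter $e$ are exactly the $e$-paths. Hence every state of $C$ has an $e$-path, and answers to the moves of an $e$-path concatenate to an $e$-path. In particular, equivalent systems have the same classes, initial class and letters. We call these data the *skeleton*, and fix the skeleton of $A$.

**Definition 23 (Arena).** An *arena* $G$ is a set of *nodes*, each with a class and a kind. At each node $x$, some letters starting in its class are *safe*. For each safe letter $e=(C,a,C')$ there is a nonempty set $\delta(x,e)$ of nodes of class $C'$ and kind $\kappa(x)$. Each $x'\in\delta(x,e)$ gives an *$e$-edge* from $x$ to $x'$.

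For $W\subseteq G$, the arena $G[W]$ has the nodes $W$. A safe letter $e$ stays safe at $x$, with the same set $\delta(x,e)$, iff $\delta(x,e)\subseteq W$. We write $G-x$ for $G[G\setminus\{x\}]$. A nonempty set $W$ is *live* if every node of $G[W]$ has a safe letter.

The arena $\mathit{Ar}(Y)$ of a system $Y$ has the obligations of $Y$ as nodes. A letter $e$ is safe at $o$ if no $e$-path from the state of $o$ discharges $o$. In that case $\delta(o,e)$ is the set of residuals of $o$ after these paths.

**Definition 24 (Domination).** A *domination* from $G$ to $H$ is a relation $D$ such that $x\mathrel Dy$ implies:

1. $x$ and $y$ have the same class, and $\kappa(y)\in\{\kappa(x),\tau\}$;
2. every letter $e$ safe at $x$ is safe at $y$, and for each $y'\in\delta(y,e)$ there is an $x'\in\delta(x,e)$ with $x'\mathrel Dy'$.

Write $(G,x)\preceq(H,y)$, or simply $x\preceq y$, if some domination relates $x$ to $y$. Two nodes are *equivalent* if this holds in both directions. Write $G\sqsubseteq H$ if for every live $W\subseteq G$ there is a nonempty domination from $G[W]$ to $H$.

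Dominations are closed under union and composition. The identity on $W$ is a domination from $G[W]$ to $G$.

**Lemma 25.** Let $W$ be live in $G$, and let $D$ be a nonempty domination from $G[W]$ to $H$, with range $V$. Then $V$ is live and $D$ is a domination into $H[V]$. Consequently $\sqsubseteq$ is a preorder.

*Proof.* If $x\mathrel Dy$ and $e$ is safe at $x$, then $\delta(y,e)\subseteq V$ by Definition 24(2). This gives the first statement. If $H\sqsubseteq H'$, there is a nonempty domination from $H[V]$ to $H'$. Its composition with $D$ is nonempty, since $D$ is onto $V$. This gives transitivity, and reflexivity is clear. ∎

**Lemma 26.** If $Y$ and $Z$ are equivalent, then $\mathit{Ar}(Y)\sqsubseteq \mathit{Ar}(Z)$.

*Proof.* Suppose $W$ is live and the largest domination from $\mathit{Ar}(Y)[W]$ to $\mathit{Ar}(Z)$ is empty. Compute it by successive deletion from the pairs $(u,t)$ satisfying Definition 24(1). Each pair is deleted on account of a letter $e$ that is safe at $u$ in $\mathit{Ar}(Y)[W]$. Either $e$ is unsafe at $t$, or there is a $t'\in\delta(t,e)$ such that all pairs $(u',t')$ with $u'\in\delta(u,e)$ were deleted earlier.

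Take $u\in W$ and a state $p$ of $Z$ in the class of $u$. Given an eligible $t$, the challenger plays the moves of an $e$-path that discharges $t$ or takes it to $t'$. The answers form an $e$-path, so the residual of $u$ lies in $\delta(u,e)\subseteq W$. After finitely many repetitions $t$ is discharged.

He schedules these stages by Lemma 6, with $N=\{\kappa(u),\tau\}$. When there is nothing to name, he plays a path for any letter that is safe in $\mathit{Ar}(Y)[W]$ at the current residual of $u$. Then $u$ persists and $U(\pi)\cap N=\emptyset$. So the debt $(p,u)$ of $\approx$ cannot be settled, contradicting Theorem 14. ∎

Conversely, a finite arena $G$ gives a system $M(G)$. Its states are the classes, and its obligations are the nodes. For each letter $e=(C,a,C')$ it has $\max(1,|G|)$ transitions from $C$ to $C'$ labelled $a$. If $e$ is unsafe at a node $x$ of class $C$, all of these discharge $x$. Otherwise we choose the residuals of $x$ after these transitions so that they form exactly the set $\delta(x,e)$.

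**Lemma 27.** If $\mathit{Ar}(A)\sqsubseteq G\sqsubseteq \mathit{Ar}(A)$, then $M(G)$ is equivalent to $A$.

*Proof.* Let $R$ relate each state of $A$ to its class, in both directions. This is a simulation. By Theorem 14 it suffices to settle its debts.

*The defender plays in $A$.* Let $W$ be the set of obligations of $A$ whose debts cannot be settled, and suppose $W\ne\emptyset$. If $e$ is unsafe at $u$ in $\mathit{Ar}(A)[W]$, some $e$-path discharges $u$ or takes it outside $W$. After that answer the defender can settle whatever remains. We say that she *escapes*. A node without safe letters would let her escape on any first move, so $W$ is live.

Hence $(\mathit{Ar}(A)[W],u)\preceq(G,t)$ for some $u$ and $t$. The defender answers idling by idling. On a transition $v$ with letter $e$, she escapes if $e$ is unsafe at $u$ in $\mathit{Ar}(A)[W]$. Otherwise $t/v\in\delta(t,e)$, and she chooses an $e$-path taking $u$ to some $u'\preceq t/v$. If she never escapes, $t$ persists. This settles the debt of $u$, a contradiction.

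*The defender plays in $M(G)$.* Let $W$ be the set of nodes $x$ for which some debt $(p,x)$ cannot be settled, and suppose $W\ne\emptyset$. On a move whose letter is unsafe at $x$ in $G[W]$, she can escape with a single transition. So again $W$ is live, and $(G[W],x)\preceq(\mathit{Ar}(A),t)$ for some $x$ and $t$.

Let $p$ be any state of $A$ in the class of $x$. Although $t$ need not belong to $p$, the pair $(p,t)$ is a debt of $\approx$. The defender privately runs a $\approx$-strategy settling it against the challenger's moves.

On a move with letter $e$, she escapes if $e$ is unsafe at $x$ in $G[W]$. Otherwise $e$ is safe at $t$, so the private answer takes $t$ to some $t'\in\delta(t,e)$. She then answers with a transition taking $x$ to some $x'\preceq t'$.

If she never escapes, $t$ persists in the private play. Then $U(\pi)$ meets $\{\kappa(t),\tau\}\subseteq\{\kappa(x),\tau\}$. So every debt $(p,x)$ can be settled, a contradiction. ∎

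### 6.2 Reduced Arenas

**Definition 28 (Reduced Arena).** A finite arena $G$ is *reduced* if

1. every node has a safe letter, and there are no $x\neq y$ with $(G,x)\preceq(G-x,y)$,
2. every edge lies on a cycle, and
3. $\preceq$ is antisymmetric on $G$, and every set $\delta(x,e)$ is an antichain.

**Lemma 29.** From a finite arena $G$ one can compute, in polynomial time, a reduced arena $G'$ with $G\sqsubseteq G'\sqsubseteq G$.

*Proof.* We repair violations one at a time. By Lemma 25 it suffices to check the two inequalities for a single repair.

*Condition 1.* Delete the offending node $x$, so that $G'=G-x$. Identities show $G'\sqsubseteq G$, and they also handle the live sets of $G$ that avoid $x$. If a live set $W$ contains $x$, then $x$ has a safe letter. So there is a $y$ with $(G[W],x)\preceq(G,x)\preceq(G',y)$.

*Condition 2.* If an $e$-edge from $x$ lies on no cycle, make $e$ unsafe at $x$. Identities show $G'\sqsubseteq G$. Given a live $W\subseteq G$, choose a strongly connected component $V$ of $G[W]$ without outgoing edges. All edges of $G[W]$ that start in $V$ lie on cycles, so none of them is removed. The identity on $V$ is therefore a domination from $G[W]$ to $G'$.

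*Condition 3.* If distinct nodes $x,y$ are equivalent, replace $x$ by $y$ in all sets $\delta(z,e)$ and delete $x$. Equivalent nodes have the same kind, so the result is an arena. If some $\delta(z,e)$ contains distinct nodes $y\preceq x$, remove $x$ from that set.

In either case, each element of an old set $\delta(z,e)$ lies above an element of the new one, and vice versa, in the old preorder. So that preorder gives dominations in both directions between $G$ and $G'$. Every node of either arena is thus equivalent to a node of the other, which gives both inequalities.

Each repair lowers the total number of nodes and edges. Violations are found by graph search and by computing largest dominations, both in polynomial time. ∎

The central point is that these local repairs reach a global optimum.

**Lemma 30.** If $G$ is reduced and $G\sqsubseteq H\sqsubseteq G$, there is an injection $\varphi:G\to H$ with $(G,x)\preceq(H,\varphi(x))$ for all $x$.

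*Proof.* By Condition 2, $G$ consists of strongly connected components with no edges between them. We first establish three facts.

(a) *The domain of every domination $D$ from $G$ to $G$ is contained in its range.* If $x\mathrel Dy$ and $x$ is outside the range, then $D$ is a domination into $G-x$. This contradicts Condition 1.

(b) *If $x\preceq y$ in $G$, then $x$ and $y$ lie in the same component.* Restrict $\preceq$ to the pairs whose second entry lies in the component of $y$. This is a domination, so (a) applies.

(c) *If $x\in G$ is equivalent to a node $h$ of some arena, then each $x'\in\delta(x,e)$ is equivalent to some $h'\in\delta(h,e)$.* The nodes $x$ and $h$ have the same safe letters. From $h\preceq x$ we obtain $h'\in\delta(h,e)$ with $h'\preceq x'$. From $x\preceq h$ we obtain $x''\in\delta(x,e)$ with $x''\preceq h'$. Condition 3 gives $x''=x'$.

We now select the components $G_1,G_2,\dots$ one by one. Let $W_i$ be the union of those not selected before step $i$. As long as $W_i$ is nonempty, it is live. So the largest domination $D_i$ from $G[W_i]$ to $H$ is nonempty. Let $V_i$ be its range. Since $D_i$ is the restriction to $W_i$ of the largest domination from $G$ to $H$, we have $V_1\supseteq V_2\supseteq\cdots$.

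By Lemma 25 and $H\sqsubseteq G$, there is a nonempty domination $D_i'$ from $H[V_i]$ to $G$. The composition $D_i;D_i'$ is a nonempty domination from $G$ to $G$. By (a), every element of its domain has a predecessor under it. As $G$ is finite, the composition contains a cycle. By antisymmetry this cycle is a loop, say $x\mathrel{D_i}h\mathrel{D_i'}x$.

Thus $(G,x)$ and $(H[V_i],h)$ are equivalent. Select the component of $x$ as $G_i$. By (c) and strong connectivity, every $y\in G_i$ is equivalent to some $(H[V_i],\varphi(y))$. In particular $(G,y)\preceq(H,\varphi(y))$.

Finally, suppose $\varphi(x)=\varphi(y)=h$, where $x\in G_i$, $y\in G_j$ and $i\le j$. Then
$$y\preceq(H[V_j],h)\preceq(H[V_i],h)\preceq x.$$
By (b), $i=j$. So $x$ and $y$ are equivalent, and hence equal. ∎

*Proof of Theorem 22.* Compute the skeleton by Theorem 15, and $\mathit{Ar}(A)$ by graph search. Reduce this arena to $G$ by Lemma 29, and let $M=M(G)$. By Lemma 27, $M$ is equivalent to $A$.

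Let $Y$ be any system equivalent to $A$. It has a state in each class, and $M$ has exactly one. Lemmas 25 and 26 give $G\sqsubseteq \mathit{Ar}(Y)\sqsubseteq G$. By Lemma 30, $Y$ has at least $|G|$ obligations. ∎

**Corollary 31.** Two finite systems are equivalent iff their skeletons and reduced arenas are jointly isomorphic.

*Proof.* "If" follows from Lemma 27. Conversely, let $G$ and $H$ be reduced arenas of equivalent systems. Lemma 30 gives injections $\varphi:G\to H$ and $\psi:H\to G$ with $x\preceq\varphi(x)\preceq\psi\varphi(x)$. The permutation $\psi\varphi$ has finite order, so by antisymmetry it is the identity.

Hence $x$ and $\varphi(x)$ are equivalent, and have the same class, kind and safe letters. Fact (c), applied in both directions, and antisymmetry give $\varphi(\delta(x,e))=\delta(\varphi(x),e)$. ∎

**Example 32.** The CCS processes of Example 1 have isomorphic skeletons, and their reduced arenas have three nodes each. They differ in one respect: the letter labelled $a$ is safe at the $c$-obligation of $Y|c$, and unsafe at that of $X$. ⌟

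## 7 Costly Alternatives to Op-bisimilarity

Op-bisimilarity follows one obligation at a time. Following all transitions at once, as ep-bisimilarity does, encodes graph isomorphism.

**Proposition 33.** Graph isomorphism reduces in polynomial time to ep-bisimilarity of CCS processes with one reachable state and explicitly listed transitions and successors.

*Proof.* We may assume the graphs are connected and triangle-free, with minimum degree two and more than four vertices. To arrange this, add four universal vertices and subdivide every edge.

Given such a graph $\Gamma$, orient its edges and use them as handshake names. For each vertex $i$, let $X_i$ be the sum of $g.X_i$ over its outgoing edges $g$ and of $\bar g.X_i$ over its incoming edges $g$. Let $P_\Gamma$ be the parallel composition of all $X_i$, with all edge names restricted. It has one state and one $\tau$-transition $t_g$ per edge. Its only successor triples are $t_g\leadsto_{t_h}t_g$ for disjoint edges $g,h$.

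An isomorphism between the line graphs of $\Gamma$ and $\Delta$ therefore gives an ep-bisimulation. Conversely, let $(P_\Gamma,P_\Delta,E)$ belong to an ep-bisimulation. Then $E$ is total in both directions, and it preserves and reflects disjointness. Two edges related to the same edge thus meet exactly the same edges.

If two such edges were distinct, they would have the form $\{x,y\}$ and $\{x,z\}$. A second edge at $y$ would have to contain $z$, giving a triangle. Hence $E$ is a bijection, and an isomorphism of line graphs. By Whitney's theorem [24], connected graphs with more than four vertices are isomorphic iff their line graphs are. ∎

In the other direction, one could show the defender the whole of $\pi$ before she answers. On one-state systems without $\tau$-transitions, where all obligations have kind $\tau$ and the same labels are enabled, this amounts to comparing the traces of just paths. The following is a variant of the lower bounds in [20].

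**Proposition 34.** For such systems, equality of the sets of just traces is PSPACE-hard.

*Proof.* We reduce from universality of nondeterministic finite automata [21]. Take a complete automaton over $\Sigma$ with initial state $q_0$, and a fresh label $\#$.

The first system has a loop for each label in $\Sigma\cup\{\#\}$, and one obligation, discharged exactly by $\#$. Its just traces are those with infinitely many $\#$.

The second has the automaton's states as obligations. For each $a\in\Sigma$ it has as many $a$-loops as there are automaton states, and the residuals of each obligation after these loops are exactly its $a$-successors. A $\#$-loop discharges the accepting states and sends all others to $q_0$. Its just traces also contain infinitely many $\#$.

If the automaton is universal, every such trace is just: between consecutive $\#$, take $q_0$ along an accepting run. If it rejects $w$, then $q_0$ persists along every path with trace $(w\#)^\omega$. ∎

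## 8 Related Work

The closest predecessor is ep-bisimilarity [14], with its congruence format [15]. Structure preserving bisimilarity [9] respects justness on Petri nets. Neither abstracts from internal actions. A justness-preserving refinement of strong bisimilarity is discussed in [11]. In linear time, van Glabbeek [12] identifies the coarsest precongruence for justness with Vogler's fair failure preorder [23]. Theorem 21 is a branching-time counterpart of that result. Equation (1) is a form of the compositional description of justness in [10].

Our answers and root condition follow branching bisimilarity [4, 16]. Matching fair runs by strategies is due to Henzinger, Kupferman and Rajamani [17] and, for bisimulation, to Henzinger and Rajamani [18]. Those papers give polynomial algorithms for Büchi fairness, and Theorem 17 adapts the tree characterisation of [17]. Matching whole paths goes back to [3]. Theorems 14, 15 and 21 add internal actions and blocking environments, and show that closure under contexts needs only one relation and a separate strategy for each obligation.

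For Büchi automata, quotienting by fair bisimilarity can change the language [8]. Further obstacles to minimisation under fair simulation appear in [6], and minimising deterministic Büchi automata is NP-complete [22]. Theorem 22 is consistent with these results, since it stores fairness information in obligations and counts them separately from states.

Section 6.2 is inspired by the minimisation of history-deterministic co-Büchi automata by Abu Radi and Kupferman [1], which builds on [19] and is extended in [7]. Definition 28 generalises their conditions on safe components. Their safe transitions are deterministic, and their equivalence is language equality. Here a system can choose among several residuals, so inclusion of safe languages is replaced by domination, a form of alternating simulation [2]. The pruning to antichains follows [5].

## 9 Conclusion and Future Work

Op-bisimilarity makes compositional state space reduction available under justness. It abstracts from internal actions, its rooted form is fully abstract for step-by-step matching, and both equivalence checking and minimisation take polynomial time.

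Several questions remain. We have proved congruence for the operators of ABCdE, but have not treated recursion. The minimal model is an obligation system, and we claim neither that it has the fewest transitions nor that it is denoted by a process term. We have not optimised the degrees of the polynomials. Finally, an axiomatisation of $\simeq$ would complement the algorithms given here.

## A Proofs of Congruence and Full Abstraction

### A.1 Proof of Theorem 20

*Inclusion.* We show that ${\simeq}\cup{\approx}$ is an op-simulation. Let $P\simeq Q$, and fix $B$. The defender answers idling by idling, and passive loops by equally labelled loops. She answers the first action as in Definition 19, and then follows a $\approx$-strategy for $B$. If no action ever occurs, all obligations of $P$ and $Q$ persist, by (F1). Since $P$ and $Q$ enable the same labels, $U(\pi)=U(\rho)$.

*Parallel composition preserves $\approx$.* Let $R=\{(P|T,Q|T)\mid P\approx Q\}$; the other argument position is symmetric. We first lift a $\approx$-strategy from $(P,Q)$ to an $R$-strategy.

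A move of $P|T$ projects to moves $v_1$ of $P$ and $v_2$ of $T$, where a side that does not take part idles. Let $\sigma_1w\sigma_2$ be the answer to $v_1$.

- If $\ell(v_1)\ne\tau$, perform $\sigma_1$, combine $w$ with $v_2$ as $v_1$ was combined, and perform $\sigma_2$.
- If $\ell(v_1)=\tau$ and $v_2$ is idle, perform the answer in the left component.
- Otherwise $v_1$ is idle. The answer is then a $\tau$-path inside the class of $P$. Perform it, followed by $v_2$.

These are $R$-answers, so $R$ is a simulation. The left projections $\pi_1,\rho_1$ form a play of the given strategy, and the right projections coincide.

Now consider a debt $(P|T,u)$. If $u$ has a part $u_1$ in $Q$, lift a strategy settling $(P,u_1)$. Otherwise lift any strategy. Suppose $u$ persists. Then so do its parts, by Lemma 18.

- If its only part is in $T$, equation (1) gives $\kappa(u)\in U(\pi)$.
- If its only part is $u_1$, then $U(\pi_1)\subseteq U(\pi)$ contains $\kappa(u)$ or $\tau$.
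- If it has two parts, of kinds $c$ and $\bar c$, then $U(\pi_1)$ contains $c$ or $\tau$, while $\bar c\in U(\pi_2)$. In both cases (1) gives $\tau\in U(\pi)$.

So the debt is settled, and Theorem 14 applies.

*Restriction and relabelling preserve $\approx$.* Under both operators, paths, answers and successors are inherited from the argument. A path $\pi\backslash L$ is $B$-just iff $\pi$ is $(B\cup L\cup\bar L)$-just. A path $\pi[f]$ is $B$-just iff $\pi$ is $f^{-1}(B)$-just. Use the strategies for these blocking sets.

*All operators preserve $\simeq$.* If $P\approx Q$, then $\alpha.P\simeq\alpha.Q$ by definition. This handles prefixing for both relations.

For the other operators, the passive labels of the result are determined by those of the arguments. An action transition of a sum or signalling process is an action transition of an argument with the same target, so it is matched directly. For restriction and relabelling, match the underlying transition and use the result for $\approx$.

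Finally, let $P\simeq Q$ and take an action transition of $P|T$. Its left projection is idle, passive or an action. Match it by idling, by an equally labelled loop, or by Definition 19, respectively. In each case the left targets are op-bisimilar, and hence so are the composite targets. ∎

### A.2 Proof of Theorem 21

Write $p\Rightarrow p'$ if a $\tau$-path leads from $p$ to $p'$.

**Lemma 35.** If $p\Rightarrow p'\approx_{\mathfrak B}q$ and $q\Rightarrow q'\approx_{\mathfrak B}p$, then $p\approx_{\mathfrak B}q$.

*Proof.* Write $x\trianglerighteq y$ if $x\Rightarrow x'\approx_{\mathfrak B}y$ for some $x'$. This is a preorder, because $\tau$-paths are answered by $\tau$-paths. Let $R$ be the equivalence it induces. It contains $\approx_{\mathfrak B}$.

Given $x\mathrel Ry$, choose a $\tau$-path $\sigma$ from $y$ to some $y'\approx_{\mathfrak B}x$. Each state $z$ on $\sigma$ satisfies $x\trianglerighteq y\trianglerighteq z\trianglerighteq x$, so $x\mathrel Rz$. Prefixing $\sigma$ to the first answer of a $\approx_{\mathfrak B}$-strategy from $(x,y')$ gives an $R$-strategy from $(x,y)$, and does not change $U(\rho)$. So $R$ is a symmetric $\mathfrak B$-simulation. ∎

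The "only if" part of Theorem 21 follows from Theorem 20, since ${\approx}\subseteq{\approx_{\mathfrak B}}$.

For the converse, take fresh handshake names $d$ and $e$. Let $\mathcal S$ be the countable set of processes reachable from $P+e.\mathbf 0$ and $Q+e.\mathbf 0$. Enumerate the handshake labels and emissions that occur in $\mathcal S$ as $c_1,c_2,\dots$, allowing repetitions. Each $\bar c_i$ is an action. Define
$$T_0\overset{\rm def}=d.T_1+\bar d.T_0,\qquad T_i\overset{\rm def}=d.T_{i+1}+\bar d.T_0+\bar c_i.\mathbf 0\quad(i\ge1).$$
For $X,Y\in\mathcal S$, write $X\mathrel{R_i}Y$ if $X|T_i\approx_{\mathfrak B}Y|T_i$. By hypothesis, $(P+e.\mathbf 0)\mathrel{R_0}(Q+e.\mathbf 0)$.

*Step 1: each $R_i$ is a simulation.* Every move of $X$ lifts to an equally labelled move of $X|T_i$, in which $T_i$ idles or discards. A state equivalent to some $X|T_j$ can perform $d$ after internal steps, whereas no state $Y|\mathbf 0$ can. Hence answers to lifted moves, and to the $d$- and $\bar d$-moves, never use the summand $\bar c_i.\mathbf 0$. So a $\approx_{\mathfrak B}$-answer to a lifted move is the lifting of an $R_i$-answer.

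*Step 2: all $R_i$ coincide.* Let $X\mathrel{R_i}Y$. The answer to the $d$-move of $X|T_i$ yields $Y\Rightarrow Y'$ with $X\mathrel{R_{i+1}}Y'$. Symmetrically, $X\Rightarrow X'$ with $X'\mathrel{R_{i+1}}Y$. Lemma 35 gives $X\mathrel{R_{i+1}}Y$. The same argument with $\bar d$ gives $R_i\subseteq R_0$. Call the common relation $R$.

*Step 3: $R\subseteq{\approx}$.* Consider a debt $(X,u)$ with $u\in \mathit{Ob}(Y)$, and let $k=\kappa(u)$. If $k=c_i$, use $T_i$ and $B=B_0$. Otherwise $k$ is $\tau$ or a signal read, and we use $i=0$ and $B=B_0\setminus\{k\}$. In both cases $B\in\mathfrak B$.

Along a lifted path all obligations of $T_i$ persist, by (F1). By (1), the lifting of a path $\pi$ is therefore $B$-just iff $U(\pi)\cap\{k,\tau\}=\emptyset$. By Step 1, the strategy for $B$ from $(X|T_i,Y|T_i)$ projects to an $R$-strategy, and this strategy settles $(X,u)$. Theorem 14 gives $R\subseteq{\approx}$. In particular, $P+e.\mathbf 0\approx Q+e.\mathbf 0$.

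*Step 4: the root condition.* Take a transition of $P$ and the corresponding transition of $P+e.\mathbf 0$. Let $\sigma_1w\sigma_2$ be a $\approx$-answer at $Q+e.\mathbf 0$. Every $\tau$-transition of that process loses $e$ for good, so $\sigma_1$ has length zero.

If the label is passive, $w$ shows that $Q$ enables it. Otherwise the transition is $P\xrightarrow{\alpha}P'$ with $\alpha\neq e$. The move $w$ is not idle, since $P'$ never performs $e$ and so $P'\not\approx Q+e.\mathbf 0$. Hence $w$ stems from a transition $Q\xrightarrow{\alpha}Q'$, and $P'\approx Q'$. By symmetry, $P\simeq Q$. ∎
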